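\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}

\title{The optimal $\chi$-binding function of capped graphs\\ and curve visibility graphs is quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered graph is \emph{capped} if, for all vertices $a<b<c<d$, the edges $ac$ and $bd$ force the edge $ad$. We prove that the largest chromatic number of a capped graph with clique number $w$ lies between $\binom{w+1}{2}$ and $18w^2$. The best previous upper bound was cubic. The graphs giving the lower bound are realized by straight-line visibility over a terrain. It follows that the optimal $\chi$-binding function is $\Theta(w^2)$ also for the induced subgraphs of visibility graphs of terrains, of simple polygons and of pseudo-polygons. In particular, none of these hereditary classes is linearly $\chi$-bounded.
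\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\chi$ and $\omega$ denote the chromatic number and the clique number. The \emph{optimal $\chi$-binding function} of a hereditary class assigns to $w$ the largest chromatic number of a graph in the class with clique number $w$.

The \emph{visibility graph} of a simple polygon joins two vertices of the polygon when the segment between them avoids the exterior. The induced subgraphs of these graphs are called \emph{curve visibility graphs}, because they are the visibility graphs of finite sets of points on Jordan curves. Replacing lines by pseudolines gives the larger class of \emph{curve pseudo-visibility graphs}~\cite{DKMW}. A \emph{terrain} is an $x$-monotone polygonal chain. Two of its vertices see each other when the segment between them never passes below the chain.

An \emph{ordered graph} is a graph with a linear order on its vertices. It is \emph{capped} if $ad$ is an edge whenever $a<b<c<d$ and $ac$, $bd$ are edges. Terrain visibility graphs are capped, and capped graphs are also called \emph{terrain-like}.

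\paragraph{Previous results.}
K\'ara, P\'or and Wood~\cite{KPW} asked whether the chromatic number of a polygon visibility graph is bounded in terms of its clique number $w$. Davies, Krawczyk, McCarty and Walczak~\cite{DKMW} proved the bound $3\cdot4^{w-1}$ for all curve pseudo-visibility graphs, by a reduction to capped graphs. For capped graphs with $w\ge2$ they proved $\chi\le4^w(w-1)$, and they conjectured a polynomial bound. Wang~\cite{Wang} recently proved this conjecture, with
\[
\chi\le\min\{3^{w-1},\,18w^3\}.
\]
In the other direction, joins of five-cycles give capped graphs with $\chi=3w/2$ for even $w$. We know of no earlier superlinear lower bound for any of these classes.

\paragraph{New results.}
We determine the order of growth.

\begin{theorem}\label{thm:upper}
Every capped graph with clique number $w\ge1$ has chromatic number at most $18w^2-17w$.
\end{theorem}

\begin{theorem}\label{thm:lower}
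For every $w\ge1$ there is a capped graph with clique number $w$ and chromatic number at least $\binom{w+1}{2}$. It is an induced subgraph of the visibility graph of a terrain, and of the visibility graph of an $x$-monotone simple polygon.
\end{theorem}

\begin{corollary}\label{cor:main}
The optimal $\chi$-binding function of each of the following classes is $\Theta(w^2)$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item capped graphs;
\item induced subgraphs of terrain visibility graphs;
\item induced subgraphs of polygon visibility graphs;
\item curve pseudo-visibility graphs.
\end{enumerate}
It is at least $\binom{w+1}{2}$ in all four cases, at most $18w^2$ in \textup{(a)} and \textup{(b)}, and at most $54w^2$ in \textup{(c)} and \textup{(d)}.
\end{corollary}

Results of the same kind are known for circle graphs, where the answer is $\Theta(w\log w)$~\cite{Davies}, and for disjointness graphs of $x$-monotone curves, where it is $\Theta(w^4)$~\cite{PT}.

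\paragraph{Results used.}
We use two results without proof.

\begin{quoted}[\cite{DKMW}]\label{thm:A}
The vertex set of every curve pseudo-visibility graph, ordered along the curve, can be partitioned into three sets that induce capped graphs.
\end{quoted}

\begin{quoted}[{\cite[Corollary 2.3]{Wang}}]\label{thm:B}
Every triangle-free capped graph is $3$-colorable.
\end{quoted}

Corollary~\ref{cor:main} follows at once from Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:A}. Theorem~\ref{thm:B} affects only the constant: the bound of $16$ colors from~\cite{DKMW} also gives $O(w^2)$ in our proof.

\paragraph{Methods.}
For the upper bound, we delete a set of edges so that the clique number drops, color the remaining graph by induction, and then restore the edges. A product coloring would multiply the number of colors at each such step. Our recoloring lemma (Lemma~\ref{lem:recolor}) restores the edges at an \emph{additive} cost, provided that each vertex is the right end of few of them. Lemma~\ref{lem:split} secures this condition after setting aside a set of vertices with chromatic number $O(w)$. Its proof adapts the auxiliary graph and the selection rule of~\cite[Section~4]{Wang}.

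For the lower bound, we build a graph with clique number at most $w$ in which every coloring from a given palette uses $w$ colors on one of several designated stable sets. We then join each of these sets to a copy of the graph for $w-1$. Forcing many colors on a stable ``probe'' goes back to Burling~\cite{Burling} and Pawlik et al.~\cite{Pawlik}. The count $w+(w-1)+\dots+1$ is familiar from on-line chain partitioning and interval filament graphs~\cite{KW}. The new part is a way of forcing these colors that can be realized by visibility.

\section{The upper bound}

In this section, an edge is always written with its smaller (left) end first. We use cappedness in the following form, whose cases of equality are trivial:
\begin{equation}\label{eq:cap}
a\le b<c\le d\ \text{ and }\ ac,bd\in E(G)\quad\Longrightarrow\quad ad\in E(G).
\end{equation}

\subsection{Restoring edges at additive cost}

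Call a set $F\subseteq E(G)$ \emph{initial} if
\begin{equation}\label{eq:initial}
a\le b<c\le d,\quad ac\in E(G),\quad bd\in F\quad\Longrightarrow\quad ad\in F.
\end{equation}

\begin{lemma}\label{lem:recolor}
Let $G$ be capped and let $F\subseteq E(G)$ be initial. If every vertex is the right end of at most $m$ edges of $F$, then
\[
\chi(G)\le\chi(G-F)+m.
\]
\end{lemma}

\begin{proof}
A \emph{tail} is the left end of an edge of $F$. For a tail $b$, let $z(b)$ be the largest vertex $z$ with $bz\in F$, and put
\begin{align*}
I(b)&=\{v: b<v\le z(b)\},\\
W(b)&=I(b)\cup\{u: vu\in E(G)\setminus F\text{ for some }v\in I(b)\text{ with }v<u\}.
\end{align*}
Every vertex of $W(b)$ is larger than $b$. For tails $b$ and $b'$ we have
\begin{equation}\label{eq:laminar}
b<b'<z(b)\quad\Longrightarrow\quad z(b')\le z(b).
\end{equation}
Indeed, if $z(b')>z(b)$, then \eqref{eq:initial} gives $b\,z(b')\in F$, contrary to the definition of $z(b)$.

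Let $N=\chi(G-F)$. Fix a palette of $N+m$ colors, and properly color $G-F$ with $N$ of them. We process the tails from left to right, changing the coloring as we go. For an unprocessed tail $b$, let $X(b)$ be the set of processed tails $x$ with $z(x)=z(b)$. We maintain two invariants.
\begin{enumerate}[label=(\Alph*)]
\item Every monochromatic edge belongs to $F$, and its left end is unprocessed.
\item For every unprocessed tail $b$, at most $N+|X(b)|$ colors appear on $W(b)\cup X(b)$.
\end{enumerate}
Both hold at the start. Once all tails are processed, (A) says that the coloring of $G$ is proper.

\emph{The step.} Let $b$ be the least unprocessed tail, let $\beta$ be its color, and put $z=z(b)$. Let $L=\{x:x<b,\ xz\in F\}$. Then $X(b)\subseteq L$ and $|L|\le m-1$. By (B), at most $N+|L|<N+m$ colors appear on $W(b)\cup L$. Choose a color $\alpha$ that does not appear there. Recolor with $\alpha$ every vertex of $I(b)$ that has color $\beta$, and declare $b$ processed. If $\alpha=\beta$, then $I(b)$ has no such vertex and nothing is recolored.

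\emph{Invariant (A).} The color $\beta$ is now absent from $I(b)$, so no edge of $F$ with left end $b$ is monochromatic. Suppose that an edge has become monochromatic. Then $\alpha\ne\beta$, and the edge joins a recolored vertex $v\in I(b)$ to a vertex $u$ that already had color $\alpha$. Hence $u\notin W(b)\cup L\cup\{b\}$, and in particular $u<b$ or $u>z$.

If $u<b$, then \eqref{eq:initial} applied to $uv$ and $bz$ gives $uz\in F$. So $u\in L$, a contradiction. If $u>z$, then $vu\in F$ because $u\notin W(b)$. Its left end $v$ is larger than $b$ and so is unprocessed, as (A) requires.

\emph{Invariant (B).} Let $b'>b$ be a tail. By \eqref{eq:laminar} there are three cases.

\emph{Case 1: $z\le b'$.} The set $X(b')$ does not change. Its vertices are smaller than $b$, and those of $W(b')$ are larger than $z$. So none of them is recolored.

\emph{Case 2: $z(b')=z$.} Let $X$ be the set $X(b)$ before the step. After the step, $X(b')=X\cup\{b\}$. Also $W(b')\subseteq W(b)$. Before the step, $W(b)\cup X$ had at most $N+|X|$ colors. After the step, $W(b)\cup X\cup\{b\}$ has at most one further color. Indeed, if nothing was recolored, only $\beta$ can be new; otherwise $\beta$ was already counted and only $\alpha$ is new.

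\emph{Case 3: $z(b')<z$.} Here $X(b')$ is empty before and after the step, since a tail $x<b$ with $b<z(x)<z$ would contradict \eqref{eq:laminar}. Consider a vertex $u\in W(b')\setminus I(b)$. It has a neighbor $v\in I(b')$, and $b<v<z<u$. By \eqref{eq:cap}, $bu$ is an edge, and $bu\notin F$ because $u>z$. By (A), $u$ does not have color $\beta$. Thus \emph{every} vertex of color $\beta$ in $W(b')$ is recolored with $\alpha$, and the number of colors on $W(b')$ does not increase.
\end{proof}

\subsection{Edge ranks}

Let $G$ be a capped graph with at least one edge, and put $q=\omega(G)-1$. Following~\cite{Wang}, define the \emph{rank} $\rho(uv)$ of an edge $uv$ to be the largest size of a clique in $\{x\in N(v):x\le u\}$. Then $1\le\rho(uv)\le q$. The next lemma is \cite[Lemma~3.1]{Wang}. We include its short proof.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}[label=\textup{(R\arabic*)},nosep]
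\item If $a\le b<c\le d$ and $ac,bd\in E(G)$, then $\rho(ac)\le\rho(ad)\le\rho(bd)$.
\item If $a<b<c$ form a triangle, then $\rho(ab)<\rho(bc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (R1), every neighbor $x\le a$ of $c$ is a neighbor of $d$, by \eqref{eq:cap}. This gives the first inequality, and the second is immediate. In (R2), every neighbor $x\le a$ of $b$ is a neighbor of $c$, by \eqref{eq:cap} applied to $xb$ and $ac$. So adding $b$ to a clique that defines $\rho(ab)$ gives a larger clique in $\{x\in N(c):x\le b\}$.
\end{proof}

Let $E_i$ be the set of edges of rank $i$. The graph $(V(G),E_i)$ is capped by (R1) and triangle-free by (R2). By (R1), the set $E_1$ is initial and $G-E_1$ is capped. Moreover,
\begin{equation}\label{eq:drop}
\omega(G-E_1)\le q.
\end{equation}
Indeed, by (R2), a clique $v_1<\dots<v_k$ of $G-E_1$ with $k\ge2$ satisfies $2\le\rho(v_1v_2)<\dots<\rho(v_{k-1}v_k)\le q$.

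\subsection{Splitting the vertex set}

\begin{lemma}\label{lem:split}
There is a partition $V(G)=S\cup T$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every vertex is the right end of at most $18q$ edges of $E_1$ with left end in $S$;
\item every vertex has at most $18q$ larger neighbors in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i\in\{1,\dots,q\}$. A \emph{witness} for an edge $rt$ is a pair $(a,c)$ with
\[
r<a<c<t,\qquad rc\in E_1,\qquad at\in E_i.
\]
Let $\Gamma_i$ be the spanning subgraph of $G$ whose edges are those edges $rt$ that have a witness and satisfy $1<\rho(rt)<i$.

\emph{The graph $\Gamma_i$ is triangle-free.} Suppose that $r<s<t$ form a triangle, and let $(a,c)$ be a witness for $rt$. If $s\le c$, then (R1) gives $\rho(rs)\le\rho(rc)=1$. If $s>c$, then $s>a$, and (R1) gives $\rho(st)\ge\rho(at)=i$. Both are impossible for edges of $\Gamma_i$.

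\emph{The graph $\Gamma_i$ is capped.} Let $rt$ and $r't'$ be edges of $\Gamma_i$ with $r<r'<t<t'$, and let $(a,c)$ and $(a',c')$ be witnesses for them. Then $rt'\in E(G)$, and $1<\rho(rt')<i$ by (R1). If $t\le c'$, then (R1) gives $\rho(rt)\le\rho(r'c')=1$, which is false. So $a'<c'<t$. If $a'\le a$, then $(a',c)$ is a witness for $rt'$. If $a<a'$, then (R1) applied to $at$ and $a't'$ gives $at'\in E_i$, and $(a,c)$ is a witness for $rt'$.

By Theorem~\ref{thm:B}, each of $(V(G),E_1)$, $(V(G),E_i)$ and $\Gamma_i$ has a proper $3$-coloring. Let $\psi_i(v)$ be the triple of colors of $v$. On the $E_1$-neighbors of any one vertex, $\psi_i$ takes at most $2\cdot3\cdot3=18$ values. The same holds for the $E_i$-neighbors of any one vertex.

Let $S_i$ be the set of vertices $b$ for which there are vertices $a$ and $t$ with
\begin{equation}\label{eq:Si}
a<b<t,\qquad ab,at\in E_i,\qquad \psi_i(b)=\psi_i(t).
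\end{equation}
By this definition, the larger $E_i$-neighbors of a vertex that lie outside $S_i$ have distinct values of $\psi_i$. So there are at most $18$ of them.

We claim that the smaller $E_1$-neighbors of a vertex $c$ that lie in $S_i$ also have distinct values of $\psi_i$, so that there are at most $18$ of them. Suppose instead that $r<b<c$, that $rc,bc\in E_1$, that $b\in S_i$, and that $\psi_i(r)=\psi_i(b)$. Choose $a$ and $t$ as in \eqref{eq:Si}. Since $\rho(ab)=i\ge1=\rho(bc)$, (R2) shows that $ac$ is not an edge. If $a\le r$, then $ab$ and $rc$ would force $ac$ by \eqref{eq:cap}. If $t\le c$, then $at$ and $bc$ would force $ac$. Therefore $r<a<c<t$.

The edges $rc$ and $at$ now give an edge $rt$ with $1\le\rho(rt)\le i$ and with witness $(a,c)$. This edge belongs to $E_1$, to $E_i$ or to $\Gamma_i$. That contradicts $\psi_i(r)=\psi_i(t)$, and the claim follows.

Finally, put $S=S_1\cup\dots\cup S_q$ and $T=V(G)\setminus S$. Summing the two bounds of $18$ over $i$ gives (i) and (ii).
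\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $g(w)=18w^2-17w$. Then $g(1)=1$ and $g(q+1)-g(q)=36q+1$. We use induction on $w$, the case $w=1$ being trivial. Let $G$ be capped with $\omega(G)=q+1\ge2$, and take $S$ and $T$ from Lemma~\ref{lem:split}.

Coloring greedily from right to left gives $\chi(G[T])\le18q+1$. The graph $G[S]$ is capped, and its edges in $E_1$ form an initial set. Lemma~\ref{lem:recolor} with $m=18q$ gives $\chi(G[S])\le\chi(G-E_1)+18q$. By \eqref{eq:drop} and induction, $\chi(G-E_1)\le g(q)$. Hence
\[
\chi(G)\le g(q)+36q+1=g(q+1).\qedhere
\]
\end{proof}

\section{The lower bound: the graphs}\label{sec:graphs}

In this section we construct the graphs of Theorem~\ref{thm:lower} and bound their chromatic numbers. Section~\ref{sec:geometry} realizes them geometrically, which also shows that they are capped.

A \emph{probed graph} is an ordered graph with a nonempty set of distinguished vertices, called \emph{probes}, none of which has a smaller neighbor. In particular, the probes are pairwise nonadjacent. The other vertices induce the \emph{core}. Given a coloring of the core, a probe is \emph{rainbow} if its neighbors have distinct colors.

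Let $H$ be a probed graph, let $Q$ be a nonempty ordered graph, and let $U\subseteq V(Q)$. We form the ordered graph $H\langle Q,U\rangle$ as follows. Replace each probe $x$ of $H$ by its own copy of $Q$, which takes the place of $x$ in the order. Then join the vertices of $U$ in this copy to all vertices of $N_H(x)$.

For positive integers $k$ and $N$, a \emph{$(k,N)$-frame} is a probed graph with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item The core is $k$-colorable.
\item The neighborhood of every probe is a stable set of size $k$.
\item Every proper coloring of the core with at most $N$ colors has a rainbow probe.
\end{enumerate}
A single edge, with its left end as the probe, is a $(1,N)$-frame. Call it $H_{1,N}$.

\paragraph{From $k$ to $k+1$.}
Let $H$ be a $(k,N)$-frame. The idea is to give each probe one more neighbor $b$. At a rainbow probe, either $b$ brings a new color, or it repeats a color that is then lost to all the copies of $H$ attached to $b$. The second outcome can occur at most $N$ times in succession.

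We define ordered graphs $T_0,T_1,\dots$, in which every vertex is \emph{old}, \emph{new} or a probe. Let $T_0$ be empty. For $j\ge1$:
\begin{itemize}
\item Let $Q_j$ consist of a probe $p$, then a new vertex $b$, then a copy of $T_{j-1}$. Add the edge $pb$ and all edges from $b$ to the old vertices of $T_{j-1}$.
\item Let $T_j=H\langle Q_j,\{p\}\rangle$. The core vertices of this \emph{top} copy of $H$ are old. The vertices in the copies of $Q_j$ keep their types.
\end{itemize}

\begin{lemma}\label{lem:frame}
$T_{N+1}$ is a $(k+1,N)$-frame.
\end{lemma}

\begin{proof}
The following facts hold for every $T_j$ with $j\ge1$, by induction on $j$. The old vertices induce a disjoint union of copies of the core of $H$, and the new vertices form a stable set. This gives (F1). The neighborhood of each probe lies to its right. It consists of a copy of a set $N_H(x)$ and one new vertex with no neighbor in that set. This gives (F2).

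For (F3), we prove the following statement by induction on $j\ge1$.
\begin{quote}
If the core of $T_j$ is properly colored with at most $N$ colors, and fewer than $j$ colors appear on its old vertices, then some probe is rainbow.
\end{quote}
For $j=1$ this is vacuous, since $T_1$ has old vertices. Let $j\ge2$. Apply (F3) to the top copy of $H$. It gives a probe $x$ of $H$ such that the vertices of $N_H(x)$ have distinct colors. Consider the copy of $Q_j$ that replaced $x$, with its vertices $p$ and $b$ and its copy $T'$ of $T_{j-1}$.

If the color of $b$ does not appear on $N_H(x)$, then $p$ is rainbow. Otherwise, the color of $b$ appears on an old vertex of $T_j$. It appears on no old vertex of $T'$, because $b$ is adjacent to all of them. So fewer than $j-1$ colors appear on the old vertices of $T'$, and by induction $T'$ has a rainbow probe. This probe has the same neighborhood in $T_j$ as in $T'$.

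The statement for $j=N+1$ is (F3).
\end{proof}

Let $H_{k+1,N}$ be the frame obtained from $H_{k,N}$ in this way. Let $G_1$ be a single vertex, and for $w\ge2$ put
\[
G_w=H_{w,N}\langle G_{w-1},V(G_{w-1})\rangle,\qquad\text{where }N=\binom{w+1}{2}.
\]

\begin{lemma}\label{lem:count}
We have $\omega(G_w)=w$ and $\chi(G_w)\ge\binom{w+1}{2}$.
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=1$ being clear. A clique inside the core of the frame has at most $w$ vertices, by (F1). A clique meeting the copy of $G_{w-1}$ at a probe $x$ lies in the union of this copy and $N(x)$. By (F2), the largest such clique has exactly $(w-1)+1$ vertices.

Suppose that $G_w$ is properly colored with fewer than $N$ colors. By (F3), there is a probe $x$ of the frame with $w$ colors on $N(x)$. The copy of $G_{w-1}$ at $x$ avoids these colors and uses at least $\binom w2$ others. So at least $w+\binom w2=N$ colors are used, a contradiction.
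\end{proof}

\section{The lower bound: the geometry}\label{sec:geometry}

A \emph{scene} is a finite set $\Sigma\subset\mathbb R^2$ of points with distinct $x$-coordinates, some of which are \emph{marked}. Given a nonvertical segment or ray $s$, consider the points of $\Sigma$ whose $x$-coordinates lie in the interior of the $x$-range of $s$. We call $s$ \emph{clear} if all these points are strictly below $s$, and \emph{blocked} if at least one of them is strictly above $s$.

A scene \emph{realizes} an ordered graph if the marked points, from left to right, are its vertices, every edge is a clear segment, and every non-edge is a blocked segment. Translations, positive homotheties and the maps $(x,y)\mapsto(x,\lambda y+\mu x)$ with $\lambda>0$ preserve realizations.

\begin{lemma}\label{lem:terrain}
A realizable ordered graph is capped. It is an induced subgraph of the visibility graph of a terrain, and of the visibility graph of an $x$-monotone simple polygon.
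\end{lemma}

\begin{proof}
Let $a<b<c<d$, with $ac$ and $bd$ clear. Then $b$ is below $ac$ and $c$ is below $bd$. So the two segments cross at a point $e$, and $ac$ has the smaller slope. All points of the scene between $a$ and $d$ are strictly below the convex chain $a,e,d$, and hence strictly below $ad$. Thus $ad$ is not blocked, so it is an edge.

Add an unmarked point at each end of the scene, and join consecutive points to obtain a terrain. Clear segments between marked points lie above the terrain, and blocked ones pass below a vertex of it. To obtain a polygon, join both ends of the terrain to a point whose $x$-coordinate lies between theirs. Place this point so high that the two new sides pass above all other points of the scene.
\end{proof}

We build scenes by replacing a point with a very small scene.

\begin{lemma}\label{lem:insert}
Let $o$ be a point of a scene $\Sigma$, let $\Sigma'$ be a nonempty scene, and fix finitely many nonvertical directions for rays. Replace $o$ by the copy $o+\varepsilon\Sigma'$. For all sufficiently small $\varepsilon>0$, the following hold.
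\begin{enumerate}[label=\textup{(\alph*)}]
\item A clear (blocked) segment with both ends in $\Sigma\setminus\{o\}$, or with both ends in $\Sigma'$, stays clear (blocked). So does a ray in a fixed direction from a point of $\Sigma\setminus\{o\}$.
\item Let $s$ be a segment from $o$ to another point of $\Sigma$, or a ray from $o$ in a fixed direction. For a point $v$ of the copy, let $s_v$ be the segment from $v$ to the same point, or the ray from $v$ in the same direction. If $s$ is blocked in $\Sigma$, then $s_v$ is blocked. If $s$ is clear in $\Sigma$, and the ray from $v$ in the direction of $s$ is clear (blocked) within the copy of $\Sigma'$, then $s_v$ is clear (blocked).
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many conditions, and each is given by strict inequalities. As $\varepsilon\to0$, the copy converges to $o$, its shape does not change, and the direction of $s_v$ converges to that of $s$.
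\end{proof}

The \emph{right ray} of a point is the ray from it in direction $(1,0)$. For a positive integer $\sigma$, its \emph{$\sigma$-ray} is the ray from it in direction $(-1,\sigma)$.

\begin{lemma}\label{lem:substitute}
Let $H$ be a realizable probed graph. Let $\Sigma_Q$ realize a nonempty ordered graph $Q$, and let $U\subseteq V(Q)$. Suppose that the right rays of the vertices in $U$ are clear and those of the other vertices of $Q$ are blocked. Let $\Lambda$ be a finite set of positive integers. Then $H\langle Q,U\rangle$ has a realization in which, for every $\sigma\in\Lambda$:
\begin{itemize}[nosep]
\item the $\sigma$-ray of every core vertex of $H$ is clear;
\item if the $\sigma$-ray of a vertex of $Q$ is clear (blocked) in $\Sigma_Q$, then so is the $\sigma$-ray of every copy of that vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ so that the right rays of the vertices of $Q$ stay clear or blocked when their slope is changed by less than $\eta$. Compress a realization of $H$ vertically until every line through two of its points has slope in $(-\eta,\eta)$. All $\sigma$-rays in this scene are then clear. Replace the probes, one at a time, by small copies of $\Sigma_Q$, using Lemma~\ref{lem:insert}.

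Part (a) of that lemma deals with the pairs inside the core and the pairs inside one copy. A non-edge of $H$ at a probe is blocked, so by part (b) all the segments that replace it are blocked. An edge of $H$ at a probe leaves the probe to the right with slope in $(-\eta,\eta)$. By part (b), the segments that replace it are clear for the vertices in $U$ and blocked for the other vertices of $Q$. The two statements about $\sigma$-rays follow from parts (a) and (b) in the same way.
\end{proof}

\begin{lemma}\label{lem:realframe}
Every frame $H_{k,N}$ is realizable.
\end{lemma}

\begin{proof}
Two points realize $H_{1,N}$. Suppose that $H=H_{k,N}$ is realizable. Let $Q_j$ and $T_j$ be as in Section~\ref{sec:graphs}, and put $M=N+1$. We prove the following for $j=0,\dots,M$.
\begin{quote}
$(*_j)$\quad $T_j$ has a realization in which, for every integer $\sigma$ with $j<\sigma\le M$, the $\sigma$-rays of the old vertices are clear and those of all other vertices are blocked.
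\end{quote}
Since $T_M=H_{k+1,N}$, this suffices. The statement $(*_0)$ is trivial.

Let $1\le j\le M$ and put $\delta=1/(8M)$. Consider the scene with the five points
\[
\ell=\bigl(-2\delta,\tfrac12\bigr),\quad
p=\bigl(-\delta,\tfrac{\delta}{2}\bigr),\quad
b=(0,0),\quad
o=(1,-j),\quad
r=\bigl(2,\tfrac{\delta}{4}\bigr),
\]
of which $p$ and $b$ are marked. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The segments $pb$ and $bo$ are clear. The segment $po$ is blocked by $b$, since its height at $x=0$ is $\delta(\frac12-j)/(1+\delta)<0$.
\item The right ray of $p$ is clear. The right rays of $b$ and $o$ are blocked by $r$.
\item Let $\sigma$ be an integer with $j<\sigma\le M$. The $\sigma$-ray of $o$ is clear, since its height for $x\le0$ is at least $\sigma-j\ge1$. The $\sigma$-rays of $p$ and $b$ are blocked by $\ell$, since their heights at $x=-2\delta$ are at most $2\delta M=\frac14$.
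\end{enumerate}

If $j=1$, delete $o$. If $j\ge2$, use Lemma~\ref{lem:insert} to replace $o$ by a small copy of the realization of $T_{j-1}$ given by $(*_{j-1})$. The direction from $o$ to $b$ is $(-1,j)$. So, by (i) and the case $\sigma=j$ of $(*_{j-1})$, the segments from $b$ to the old vertices of the copy are clear, and those to its other vertices are blocked. By (i), all segments from $p$ to the copy are blocked. Thus we have a realization of $Q_j$.

By (ii), the right ray of $p$ in this realization is clear, and the right rays of all other vertices are blocked. By (iii) and $(*_{j-1})$, for $j<\sigma\le M$ the $\sigma$-rays of the old vertices are clear and those of all other vertices are blocked. Lemma~\ref{lem:substitute}, with $U=\{p\}$ and $\Lambda=\{j+1,\dots,M\}$, now gives $(*_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:count} and~\ref{lem:terrain}, it suffices to realize $G_w$. One point realizes $G_1$. Given a realization of $G_{w-1}$, apply the map $(x,y)\mapsto(x,y-\mu x)$, with $\mu$ so large that the heights of the points strictly decrease from left to right. All right rays are then clear. By Lemmas~\ref{lem:realframe} and~\ref{lem:substitute}, the graph $G_w=H_{w,N}\langle G_{w-1},V(G_{w-1})\rangle$ is realizable.
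\end{proof}

\section{Two open questions}

We have not determined the leading constant. For capped graphs, the lower bound $\binom{w+1}{2}$ is exact when $w\le2$, by Theorem~\ref{thm:B}. Is it exact for every $w$?

The upper bound $54w^2$ applies to the full visibility graph of every simple polygon. The lower bound concerns induced subgraphs, as in the usual definition of $\chi$-boundedness, and the unmarked points of our scenes may form large cliques. Is the chromatic number of a \emph{full} polygon visibility graph bounded by a linear function of its own clique number? By Theorem~\ref{thm:lower}, a proof of this would have to use a property that is not inherited by induced subgraphs.

\end{document}
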